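# The optimal sample complexity of multicast delay tomography

Claude

*Autonomous unpublished manuscript*

## Abstract

Bhamidi, Rajagopal and Roch showed that a multicast routing tree with $n$ receivers, and the first $J$ central moments of its link delays, can be recovered from polylogarithmically many end-to-end measurements. Their bounds are $O(\log^5 n)$ for the tree and roughly $\log^{2J^2+1}n$ for the moments. We show that $\Theta(\log n)$ measurements are necessary and sufficient for both tasks. For fixed $J$, we determine the sample complexity up to a constant factor simultaneously in all the other parameters. The algorithm handles trees of arbitrary shape and degree, and runs in time $O(n^2\log n)$ for fixed parameters.

## 1. Introduction

### 1.1 The problem

Let $T$ be a tree with leaves $0,1,\dots,n$, where $n\ge2$, whose internal vertices have degree at least 3. We root $T$ at the *source* $0$. The other leaves are *receivers*. The edges carry independent random delays $d_e$. Write $D_v$ for the sum of the delays on the path from $0$ to $v$, so that $D_0=0$. Put
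$$\bar d_e=d_e-\mathbb E d_e,\qquad w_e^{(j)}=\mathbb E\,\bar d_e^{\,j},\qquad w_e=w_e^{(2)}.$$

We observe $k$ independent samples of $(D_1,\dots,D_n)$. The *multicast inference problem* [2, 10] is to recover $T$ and to estimate every $w_e^{(j)}$, $2\le j\le J$, within $\varepsilon$. The means are not identifiable.

The assumptions of [2] include bounded delays and variances bounded below. After a change of units these read
$$d_e\in[0,1],\qquad 0<f\le w_e\le g\le \tfrac14 . \tag{1}$$
One may always take $g=1/4$.

Throughout, $c$ and $C$ denote positive absolute constants, logarithms are natural, and the failure probability $\delta$ lies in $(0,1/2]$.

### 1.2 Previous results

Bhamidi, Rajagopal and Roch [2] recover $T$ from $O(\log^5n)$ samples. They recover the moments from $\omega(\Delta^{2J^2}\log n)$ samples, where the depth $\Delta$ can be of order $\log n$. Already for variances this is more than $\log^9n$. To my knowledge, these are the best published worst-case bounds for this problem.

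The neighbor-joining methods of Ni and Tatikonda [14] rely on uniformly accurate distances, so their guarantees deteriorate with the diameter of the tree. Anandkumar, Hassidim and Kelner [1] extend the variance method to sparse random graphs, also with polylogarithmically many samples.

Smaller bounds are known for other latent tree models, in which correlations multiply along paths. They come with additional restrictions:

- $O(\log n)$ samples suffice at bounded depth (Choi, Tan, Anandkumar and Willsky [3]).
- In the Kesten–Stigum regime, $O(\log n)$ samples suffice for the two-state symmetric model on balanced trees (Mossel [12]). They also suffice on general binary trees with discretized edge lengths (Daskalakis, Mossel and Roch [4]; Roch and Sly [15]).
- In the same regime, $O(\log^2n)$ samples suffice for Gaussian models on balanced trees without discretization (Mossel, Roch and Sly [13]).

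These results do not cover the delay model. Our results need no assumption on depth, balance, maximum degree or discretization.

### 1.3 New results

Let $k_{\rm tree}$ be the least $k$ for which some estimator recovers $T$ with probability at least $1-\delta$ in every model satisfying (1). Define $k_{\rm all}$ in the same way for the full multicast inference problem.

**Theorem 1.** *Let $n\ge64$. Then*
$$c\Big(\frac{g^2}{f^2}+\frac1f\Big)\log\frac n\delta\ \le\ k_{\rm tree}\ \le\ C\Big(\frac{g^2}{f^2}+\frac1f\Big)\log\frac n\delta .$$
*If also $g\ge2f$, then for every $J\ge2$ and $\varepsilon>0$,*
$$c\,\Lambda\log\frac n\delta\ \le\ k_{\rm all}\ \le\ (CJ)^{4J}\Lambda\log\frac n\delta,\qquad \Lambda=\frac{g^2}{f^2}+\frac1f+\frac g{\varepsilon^2}.$$
*The upper bounds are attained with $O(n^2k+nJk)$ arithmetic operations.*

The upper bounds do not require bounded delays. They follow from the next two theorems.

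**Theorem 2 (tree).** *Suppose that $0<f\le w_e\le g$ and $\mathbb E\,\bar d_e^{\,4}\le Kw_e^2$ for all $e$. There is an algorithm, given only the samples, $g$ and $\delta$, that returns $T$ with probability at least $1-\delta$ whenever*
$$k\ge C\,(g^2/f^2+K)\log(n/\delta).$$
*It uses $O(n^2k)$ operations.*

For example, $K=3$ covers Brownian motion on a tree and $K=9$ covers exponential delays.

**Theorem 3 (moments).** *Suppose that $T$ is known, $g\le1$, and $\mathbb E|\bar d_e|^p\le g$ for all $e$ and $2\le p\le2J$. With probability at least $1-\delta$, all $w_e^{(j)}$ with $2\le j\le J$ can be estimated within $\varepsilon$ whenever*
$$k\ge (CJ)^{4J}(1+g/\varepsilon^2)\log(n/\delta).$$
*The estimator uses $O(nJk)$ operations.*

To pass from moments to distributions, [2] assumes that the delays belong to a known "regular" family, in which finitely many moments determine the law approximately in $L^1$. Under that assumption, Theorem 1 gives the same conclusion from $O(\log n)$ samples. In Wasserstein distance, no such assumption is needed.

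**Corollary 4.** *Assume (1) and let $0<\gamma\le1/2$. With probability at least $1-\delta$, one can recover $T$ and estimate the law of every $\bar d_e$ within $W_1$-distance $\gamma$, using*
$$C\big(g^2/f^2+1/f+\gamma^{-C/\gamma}\big)\log(n/\delta)$$
*samples.*

The absolute constants are not optimized, and we do not claim that the dependence on $J$ or $\gamma$ is optimal.

### 1.4 Method and credit

We use the variance metric of [2, 5]. As in [4, 12], we alternate between reconstructing subtrees and estimating the hidden values at their roots. Our root estimator is a recursive average, an equal-weight version of Felsenstein's [6]. Its error variance is bounded independently of the depth.

The difficulty is that two nearby subtrees may look like siblings although another subtree, whose leaves are all far away, is attached between them. The algorithm of [4] makes such false merges and later repairs them.

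Our main new ingredient is a multiscale search (Section 3.3) that avoids false merges. It needs distances only up to a fixed *relative* error, and it finds a place in the tree where no such subtree can be hidden. Every statistic we compute therefore belongs to a family of size $O(n^4)$ determined by the true tree. A single union bound then lets us reuse the same samples throughout.

For the moments, we combine the recursive averages with a power-series form of Kotlarski's identity [9].

## 2. Two tools

The first tool is the standard median-of-means estimator; see [11].

**Lemma 5.** *Split $q\ell$ independent copies of a random variable $Z$ into $q$ blocks of size $\ell$. With probability at least $1-e^{-q/8}$, a median of the block means is within $2\sqrt{\operatorname{Var}(Z)/\ell}$ of $\mathbb EZ$.*

*Proof.* By Chebyshev's inequality, each block mean misses this accuracy with probability at most $1/4$. By Hoeffding's inequality, at least half of them miss it with probability at most $e^{-q/8}$. ∎

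The second tool is recursive averaging. For adjacent vertices $x,y$, define $Y_{y|x}=D_y$ if $y$ is a leaf, including the case $y=0$. Otherwise let $Y_{y|x}$ be the average of $Y_{z|y}$ over the neighbors $z\ne x$ of $y$. Thus $Y_{y|x}$ is a weighted average of observed values.

**Lemma 6.** *The variable $Y_{y|x}-D_x$ is a linear form in the delays of the edge $xy$ and of the edges on the $y$-side of $xy$. Its coefficients lie in $[-1,1]$ and their squares sum to at most 2. The coefficient of $d_{xy}$ is $\pm1$.*

*Proof.* This is clear if $y$ is a leaf. Otherwise $y$ has $m\ge2$ neighbors $z\neq x$, and
$$Y_{y|x}-D_x=(D_y-D_x)+\frac1m\sum_z(Y_{z|y}-D_y).$$
The terms involve disjoint sets of edges. By induction, the coefficients lie in $[-1,1]$ and their squares sum to at most $1+2m/m^2\le2$. ∎

Put $X_0=0$. For $v\ne0$ with parent $p$, put $X_v=Y_{v|p}$. Thus $X_v=D_v$ at a receiver, and at an internal vertex $X_v$ is the average of $X_z$ over the children $z$ of $v$. By Lemma 6, $X_v-D_v$ involves only edges below $v$, and
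$$\operatorname{Var}(X_v-D_v)\le g. \tag{2}$$

## 3. Recovering the tree: proof of Theorem 2

The statement is invariant under scaling, so assume $g=1/2$. Note that $K\ge1$. Set
$$\eta=10^{-4},\qquad q=\lceil 8\log(16n^4/\delta)\rceil,\qquad \ell=\lfloor k/(2q)\rfloor .$$
Taking $C$ large enough, we have
$$\ell\ge10^{10}(g^2/f^2+K). \tag{3}$$

### 3.1 One good event

Let $U=\sum_e\alpha_ed_e$ and $V=\sum_e\beta_ed_e$. Call the pair $(U,V)$ *coherent* if all nonzero products $\alpha_e\beta_e$ have the same sign. In particular, $(U,U)$ is coherent.

Group the samples in pairs, using a prime for the second member of a pair. Let $\widehat\Gamma(U,V)$ be the median of means of
$$Z=\tfrac12(U-U')(V-V'),$$
computed with $q$ blocks of size $\ell$. The mean of $Z$ is $\Gamma=\operatorname{Cov}(U,V)$.

The variables $\xi_e=(d_e-d_e')/\sqrt2$ are independent and centered. They have variance $w_e$ and fourth cumulant
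$$\kappa_e=\tfrac12\big(\mathbb E\bar d_e^{\,4}-3w_e^2\big)\le Kw_e^2.$$
Expanding $Z=(\sum\alpha_e\xi_e)(\sum\beta_e\xi_e)$ gives
$$\operatorname{Var}Z=\operatorname{Var}U\operatorname{Var}V+\Gamma^2+\sum_e\alpha_e^2\beta_e^2\kappa_e .$$
For a coherent pair,
$$\sum_e\alpha_e^2\beta_e^2w_e^2\le\Big(\sum_e|\alpha_e\beta_e|w_e\Big)^2=\Gamma^2.$$
Hence $\operatorname{Var}Z\le\operatorname{Var}U\operatorname{Var}V+2K\Gamma^2$. By Lemma 5, with probability at least $1-e^{-q/8}$,
$$|\widehat\Gamma(U,V)-\Gamma|\le\frac2{\sqrt\ell}\Big(\sqrt{\operatorname{Var}U\operatorname{Var}V}+\sqrt{2K}\,|\Gamma|\Big). \tag{4}$$

Let $\mathcal G$ be the event that (4) holds for every coherent pair of the form $(X_a-X_r,\,X_b-X_c)$, where $a,r,b,c$ are vertices of the true tree. This family does not depend on the data. Since $T$ has at most $2n$ vertices,
$$\mathbb P(\mathcal G)\ge1-16n^4e^{-q/8}\ge1-\delta.$$

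**The rest of this section is deterministic and assumes $\mathcal G$.** Write
$$\rho(x,y)=\operatorname{Var}(X_x-X_y),\qquad \hat\rho(x,y)=\widehat\Gamma(X_x-X_y,\,X_x-X_y).$$
By (3) and (4),
$$(1-\eta)\rho(x,y)\le\hat\rho(x,y)\le(1+\eta)\rho(x,y). \tag{5}$$

### 3.2 The reduced tree

The algorithm maintains a set $A$ of *active* vertices, with $0\notin A$, satisfying the following invariant:

> Every path from $0$ to a receiver contains exactly one vertex of $A$, and the entire subtree below each vertex of $A$ has been correctly reconstructed.

Initially $A$ is the set of receivers. Under the invariant, the algorithm can compute the samples of $X_x$ for every $x\in A\cup\{0\}$.

If $|A|=1$, its element is the unique child of $0$, and we are done. So assume $|A|\ge2$.

Let $T_A$ be the tree obtained by deleting everything strictly below $A$. Its leaves are $A\cup\{0\}$, and each of its internal vertices has at least two children. Define a depth function on $T_A$ by
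$$h(x)=\begin{cases}\operatorname{Var}X_x,&x\in A,\\ \operatorname{Var}D_x,&x\notin A.\end{cases}$$
By (2), $h$ increases along each downward edge by an amount in $[f,2g]=[f,1]$.

Write $x\wedge y$ for the lowest common ancestor. The errors $X_x-D_x$, $x\in A$, involve disjoint sets of edges outside $T_A$. Therefore, for $x,y\in A\cup\{0\}$,
$$\operatorname{Cov}(X_x,X_y)=h(x\wedge y),\qquad \rho(x,y)=h(x)+h(y)-2h(x\wedge y). \tag{6}$$
In particular, $\rho$ is a tree metric on $A\cup\{0\}$. We will also use the elementary inequality
$$h(x\wedge z)\ge\min\{h(x\wedge y),\,h(y\wedge z)\}. \tag{7}$$

### 3.3 The multiscale search

Call $u\in A$ **$R$-deep** if, for every $x\in A$,
$$h(u\wedge x)\ge h(u)-R\quad\Longrightarrow\quad h(x)\le h(u)+R/10 .$$
In words, no subtree that branches off within distance $R$ above $u$ reaches much deeper than $u$. Since $h\le n$, every active vertex is $R$-deep when $R\ge10n$. Our aim is to find a 10-deep vertex.

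Given $u$ and $R$, the algorithm computes

- the ball $B=\{x\in A:\hat\rho(u,x)\le R/3\}$;
- a *reference* $r$, which minimizes $\hat\rho(u,\cdot)$ over $\{0\}\cup\{x\in A:\hat\rho(u,x)\ge0.8R\}$.

Note that $u\in B$ and $r\notin B$. The next lemma shows that $r$ is a nearby substitute for the root.

**Lemma 7.** *Let $R\ge10$ and let $u$ be $R$-deep. Then:*

1. *$B$ contains every $x\in A$ with $h(u\wedge x)\ge h(u)-R/10$.*
2. *Every $x\in B$ satisfies $\rho(u,x)\le0.34R$ and $\rho(r,x)\le3R$.*
3. *Every $x\in B$ satisfies $r\wedge x=r\wedge u$.*

*Proof.* Put $\lambda(x)=h(u)-h(u\wedge x)$. Then $\lambda(x)\le\rho(u,x)=2\lambda(x)+h(x)-h(u)$. Since $u$ is $R$-deep, for $x\in A$ we have
$$\lambda(x)\le R\quad\Longrightarrow\quad\rho(u,x)\le2\lambda(x)+R/10. \tag{8}$$

*Part 1.* If $\lambda(x)\le R/10$, then (8) gives $\rho(u,x)\le0.3R$. So $x\in B$ by (5).

*Part 2.* The first bound follows from (5). For the second, we show that some candidate $y$ for the reference has $\rho(u,y)\le2.1R$.

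If $h(u)\le R$, take $y=0$. Otherwise, let $z$ be the highest vertex on the path from $0$ to $u$ with $h(z)\ge h(u)-R$. Then $z\neq0$. Since edges have length at most 1,
$$0.9R\le R-1<h(u)-h(z)\le R .$$
So $z$ is an internal vertex of $T_A$, and there is $y\in A$ with $u\wedge y=z$. We have $\rho(u,y)\ge\lambda(y)\ge0.9R$, so $y$ is a candidate by (5). By (8), $\rho(u,y)\le2.1R$.

By the minimality of $r$,
$$\rho(u,r)\le2.1R\,\frac{1+\eta}{1-\eta}\le2.2R.$$
The triangle inequality gives $\rho(r,x)\le3R$ for $x\in B$.

*Part 3.* This is trivial if $r=0$. Otherwise $\rho(u,r)\ge0.79R$. Then either $\lambda(r)>R$, or (8) gives $\lambda(r)\ge0.345R$. In both cases
$$\lambda(r)>0.34R\ge\lambda(x)\qquad\text{for all }x\in B.$$
So $u\wedge r$ is a strict ancestor of $u\wedge x$, which implies $r\wedge x=r\wedge u$. ∎

**The search.** Start with any $u\in A$, and let $R$ be the least power of 10 that is at least $10n$. While $R>10$, do the following.

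1. Compute $B$ and $r$ for the current pair $(u,R)$.
2. If some $x\in B$ satisfies $\hat\rho(r,x)-\hat\rho(r,u)\ge R/200$, *move*: replace $u$ by $x$.
3. If there is no such $x$, replace $R$ by $R/10$.

**Lemma 8.** *The search stops after $O(\log n)$ iterations and returns a 10-deep vertex.*

*Proof.* We show that $u$ is $R$-deep throughout. This holds initially. Suppose it holds at the start of an iteration.

By (6) and Lemma 7(3), $\rho(r,x)-\rho(r,u)=h(x)-h(u)$ for $x\in B$. By (5) and Lemma 7(2),
$$\big|\hat\rho(r,x)-\hat\rho(r,u)-(h(x)-h(u))\big|\le6\eta R\le R/1000. \tag{9}$$

Suppose no move is made. Then (9) gives $h(x)\le h(u)+R/100$ for all $x\in B$. By Lemma 7(1), $u$ is $(R/10)$-deep.

Suppose we move to $x$. Then (9) and Lemma 7(2) give
$$h(x)\ge h(u)+R/250,\qquad h(u\wedge x)\ge h(u)-R. \tag{10}$$
Let $y\in A$ satisfy $h(x\wedge y)\ge h(x)-R$. By (7) and (10), $h(u\wedge y)\ge h(u)-R$. Hence
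$$h(y)\le h(u)+R/10\le h(x)+R/10.$$
So $x$ is $R$-deep.

It remains to count the moves. Let $u_0,\dots,u_m$ be the vertices visited at one value of $R$. By (7) and (10), $h(u_0\wedge u_m)\ge h(u_0)-R$. Since $u_0$ is $R$-deep,
$$mR/250\le h(u_m)-h(u_0)\le R/10 .$$
Thus there are at most 25 moves at each of the $O(\log n)$ scales. ∎

### 3.4 Exact reconstruction near a deep vertex

Let $u$ be 10-deep, and compute $B$ and $r$ with $R=10$.

**Lemma 9.** *For distinct $a,b,c\in B$, the algorithm can decide in $O(k)$ operations whether $h(a\wedge b)-h(a\wedge c)$ is positive, zero or negative.*

*Proof.* Put $U=X_a-X_r$ and $V=X_b-X_c$. By (6) and Lemma 7(3),
$$\Gamma=\operatorname{Cov}(U,V)=h(a\wedge b)-h(a\wedge c).$$
The vertices $a\wedge b$ and $a\wedge c$ are both ancestors of $a$. So either $\Gamma=0$ or $|\Gamma|\ge f$.

We check that $(U,V)$ is coherent. The vertices $a,r,b,c$ are distinct leaves of $T_A$. An edge that occurs in both $U$ and $V$ must therefore lie on both directed paths $r\to a$ and $c\to b$. Its two coefficients have product $+1$ if the paths cross it in the same direction, and $-1$ otherwise. The common edges of two paths in a tree form a path, so this product is the same for all common edges.

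By Lemma 7(2), $\operatorname{Var}U\le30$ and $\operatorname{Var}V\le6.8$. Put $\tau=30/\sqrt\ell$. Then (3) and (4) give
$$|\widehat\Gamma-\Gamma|\le\tau+\eta|\Gamma|,\qquad \tau\le f/1000.$$
If $\Gamma=0$, then $|\widehat\Gamma|\le\tau$. Otherwise $|\widehat\Gamma|>\tau$, and $\widehat\Gamma$ has the sign of $\Gamma$. ∎

Let $p$ be the parent of $u$. Since $|A|\ge2$, we have $p\ne0$. Let $S$ be the set of all active descendants of $p$, so that $|S|\ge2$. Since $h(u)-h(p)\le1$, Lemma 7(1) gives $S\subseteq B$.

Consequently, $S\setminus\{u\}$ is exactly the set of maximizers of $h(u\wedge b)$ over $b\in B\setminus\{u\}$. We find it with $O(n)$ comparisons from Lemma 9.

Next we reconstruct the tree between $p$ and $S$. Suppose we know the set $S_z\subseteq S$ of active descendants of an internal vertex $z$ of $T_A$. Choose $a\in S_z$. The minimizers of $h(a\wedge b)$ over $b\in S_z\setminus\{a\}$ are exactly the elements that do not descend from the same child of $z$ as $a$. So $O(n)$ comparisons identify the active descendants of that child. We repeat this with an element $a$ not yet assigned to a child, until all children of $z$ are found, and then recurse. Starting from $z=p$, this recovers the whole subtree, at a cost of $O(n)$ comparisons per vertex.

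Finally, replace $A$ by $(A\setminus S)\cup\{p\}$. The invariant is preserved and $|A|$ decreases. After fewer than $n$ rounds we have recovered $T$.

**Running time.** We compute and store $O(n^2)$ values of $\hat\rho$ and make $O(n^2)$ comparisons. Each costs $O(k)$ operations. The searches use $O(n^2\log n)$ table lookups in total. The overall cost is $O(n^2k)$. Outside $\mathcal G$, we abort if a step is undefined or this budget is exceeded. This proves Theorem 2. ∎

## 4. Estimating the moments: proof of Theorem 3

### 4.1 Two noisy copies of each delay

Fix an edge $e=pv$, where $p$ is the parent of $v$. If $v$ is internal, choose distinct neighbors $z_1,z_2\ne p$ of $v$ and put $F_i=Y_{z_i|v}$. If $v$ is a leaf, put $F_1=F_2=D_v$. Define $F_1',F_2'$ in the same way with the roles of $p$ and $v$ exchanged.

The observable variables $U=F_1-F_1'$ and $V=F_2-F_2'$ satisfy
$$U=d_e+N,\qquad V=d_e+N'.$$
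Here $d_e,N,N'$ involve disjoint sets of edges and are therefore independent. By Lemma 6, each of $U,V$ is a linear form in the delays with coefficients in $[-1,1]$ whose squares sum to at most 5. In particular, both have variance at most $5g$.

We claim that for every even $m$ with $2\le m\le2J$,
$$\mathbb E(U-\mathbb EU)^m\le(6J)^mg, \tag{11}$$
and likewise for $V$.

To see this, expand the power and group the terms by the partition of the $m$ factors according to their edges. Partitions with a singleton block contribute zero. Any other partition has $i\le m/2$ blocks. It contributes at most $(5g)^i\le5^{m/2}g$ in absolute value. There are at most $m^m$ partitions, and $\sqrt5\,m\le6J$. This proves (11).

### 4.2 Estimating mixed moments

Set
$$q=\lceil8\log(6nJ/\delta)\rceil,\qquad \tau=\varepsilon(6J)^{-2J},\qquad \ell=\lceil4g/\tau^2\rceil,\qquad s=7J .$$

Using $20q$ samples, Lemma 5 gives estimates $a$ of $\mathbb EU$ and $b$ of $\mathbb EV$ with errors at most $\sqrt g$. Condition on these samples and suppose that both estimates have this accuracy. Put
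$$U_*=(U-a)/s,\qquad V_*=(V-b)/s.$$
By (11), Minkowski's inequality and $g\le1$, we have $\mathbb EU_*^m\le g$ and $\mathbb EV_*^m\le g$ for even $m$ with $2\le m\le2J$. By Hölder's inequality, each of the variables
$$U_*^i\quad(1\le i<J),\qquad U_*^iV_*\quad(0\le i<J)$$
has second moment at most $g$.

Using $q\ell$ further samples, Lemma 5 estimates their means within $\tau$. The true means lie in $[-1,1]$, so we clip the estimates to that interval.

We use the same samples for all edges. There are at most $6nJ$ estimates in the two stages together, so all are accurate with probability at least $1-\delta$. The number of samples is
$$q(20+\ell)\le(CJ)^{4J}(1+g/\varepsilon^2)\log(n/\delta).$$

### 4.3 Removing the noise

Let $Z=\bar d_e/s$. Then $U_*=Z+N_1$ and $V_*=Z+N_2$, with $Z,N_1,N_2$ independent. For a random variable $W$, write $M_W(t)=\sum_{i\le J}\mathbb E[W^i]\,t^i/i!$. Define
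$$P(t)=\sum_{i<J}\mathbb E[U_*^i]\frac{t^i}{i!},\qquad Q(t)=\sum_{i<J}\mathbb E[U_*^iV_*]\frac{t^i}{i!}.$$
By independence, as formal series modulo $t^J$,
$$P=M_ZM_{N_1},\qquad Q=\big(M_Z'+(\mathbb EN_2)M_Z\big)M_{N_1}.$$

Let $G=Q/P$, truncated to degree less than $J$. Then $G=M_Z'/M_Z+\mathbb EN_2$ modulo $t^J$. Since $\mathbb EZ=0$, we have $G(0)=\mathbb EN_2$. Therefore
$$M_Z=\exp L\pmod{t^{J+1}},\qquad\text{where }L(t)=\int_0^t\big(G(x)-G(0)\big)\,dx. \tag{12}$$
The coefficient of $t^j$ in $M_Z$ is $w_e^{(j)}/(s^jj!)$.

Our estimator substitutes the estimated mixed moments into $P$ and $Q$, applies (12), and reads off these coefficients. Hats denote the resulting quantities.

To bound the error, use the norm
$$\Big\|\sum_i c_it^i\Big\|=\sum_i|c_i|\,4^{-i}.$$
It is submultiplicative, and truncation does not increase it. Since $e^{1/4}<1.3$,
$$\|P-1\|,\ \|\hat P-1\|\le0.3,\qquad \|Q\|,\ \|\hat Q\|\le1.3,$$
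$$\|P-\hat P\|\le0.3\tau,\qquad\|Q-\hat Q\|\le1.3\tau .$$
The geometric series gives $\|P^{-1}\|,\|\hat P^{-1}\|\le1.5$. Hence $\|G\|,\|\hat G\|\le2$, and
$$\|G-\hat G\|\le1.5\cdot1.3\tau+1.3\cdot1.5^2\cdot0.3\tau\le3\tau .$$

Integrating a series without constant term multiplies its norm by at most $1/8$. So $\|L\|,\|\hat L\|\le1/4$, and
$$\|\exp L-\exp\hat L\|\le e^{1/4}\cdot3\tau/8\le\tau .$$
For $2\le j\le J$ we conclude that
$$|\hat w_e^{(j)}-w_e^{(j)}|\le j!\,(4s)^j\tau\le(28J^2)^J\tau\le\varepsilon .$$

**Running time.** All the $Y_{y|x}$ can be computed in $O(n)$ operations per sample, by one upward and one downward pass. The mixed moments cost $O(nJk)$. The series manipulations cost $O(J^3)$ per edge, which is absorbed in this bound. This proves Theorem 3. ∎

## 5. Lower bounds

Throughout this section $n\ge64$, and all models satisfy (1). For probability laws $P,Q$, write
$$H^2(P,Q)=\int\big(\sqrt{dP}-\sqrt{dQ}\big)^2.$$
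We use a standard product form of Le Cam's two-point argument.

**Lemma 10.** *Let $H^2(P,Q)\le\theta\le1$ and $m\ge n/4$. Suppose that each of $m$ independent sources has law $P$ or $Q$, and that we observe $k$ samples from each. If some procedure identifies all $m$ laws with probability at least $1-\delta$ for every assignment, then*
$$k\ge\frac1{8\theta}\log\frac n\delta .$$

*Proof.* We have $\int\sqrt{dP\,dQ}\ge1-\theta/2\ge e^{-\theta}$. By Cauchy–Schwarz,
$$\omega:=\int\min(dP^{\otimes k},dQ^{\otimes k})\ge\frac12\Big(\int\sqrt{dP\,dQ}\Big)^{2k}\ge\frac12e^{-2k\theta}.$$
Choose the assignment uniformly at random. The optimal success probability is then
$$\Big(\frac12\int\max(dP^{\otimes k},dQ^{\otimes k})\Big)^m=(1-\omega/2)^m\le\exp\big(-me^{-2k\theta}/4\big).$$
This must be at least $1-\delta\ge e^{-2\delta}$. Hence
$$e^{2k\theta}\ge\frac m{8\delta}\ge\frac n{32\delta}\ge\Big(\frac n\delta\Big)^{1/4},$$
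where the last step uses $n/\delta\ge128$. ∎

### 5.1 The tree

Let $m=\lfloor n/3\rfloor$. Start with a binary routing tree with $n-2m$ receivers. Turn $m$ of these receivers into roots of *gadgets*, each with three new receivers $a,b,c$.

A gadget root $z$ has two children: a receiver, and an internal vertex whose children are the other two receivers. The sibling pair is either $\{a,b\}$ or $\{a,c\}$. Call the edge from $z$ to the internal vertex the *inner edge*. The resulting tree has $n$ receivers.

Give the edges outside the gadgets fixed laws satisfying (1), and reveal their delays to the estimator. This can only help. The remaining information consists of the vectors
$$(D_a-D_z,\ D_b-D_z,\ D_c-D_z),$$
one for each gadget. They are independent of each other and of the revealed delays. Each has one of two laws $P,Q$, according to the sibling pair. Recovering $T$ identifies all these laws, so Lemma 10 applies.

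**The term $1/f$.** Give each gadget edge a Bernoulli$(p)$ delay, where $p\le1/2$ and $p(1-p)=f$. Then $p\le2f$. Conditional on the inner delay being zero, the two gadgets have the same law. Thus $\int\sqrt{dP\,dQ}\ge1-p$, and $H^2(P,Q)\le4f\le1$. Lemma 10 gives
$$k_{\rm tree}\ge\frac1{32f}\log\frac n\delta. \tag{13}$$
The Bernoulli laws with $p\le1/2$ form a regular family in the sense of [2], because $p$ is a continuous function of the variance. So order $\log n$ samples are needed under that paper's assumptions too.

**The term $g^2/f^2$.** Fix a smooth function $\varphi\ge0$ on $\mathbb R$, supported in $[0,1]$, with $\int\varphi^4=1$. Let $Z_a,Z_b,Z_c$ be independent with density $\varphi^4$, and let $c_0\in(0,1/4]$ be their variance.

Assume first that $f\le c_1g$, where $c_1\le c_0$ is a small absolute constant. Assign the gadget delays as follows:

- The inner edge has delay $\sqrt f\,(1+\sigma)$, where $\sigma$ is an independent uniform sign.
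- The edge to each receiver $x$ in the sibling pair has delay $\sqrt g\,Z_x$.
- The edge to the remaining receiver $x$ has delay $\sqrt g\,Z_x+\sqrt f$.

These delays satisfy (1). Subtract $\sqrt f$ from each observed coordinate and divide by $\sqrt g$. The observation becomes $Z+\sigma v$, where $Z=(Z_a,Z_b,Z_c)$ and
$$v=t(1,1,0)\quad\text{or}\quad v=t(1,0,1),\qquad t=\sqrt{f/g}\le1.$$

Put $\Phi(x)=\varphi(x_1)\varphi(x_2)\varphi(x_3)$ and $\Phi_\pm(x)=\Phi(x\pm v)$. The density of $Z$ is $\Phi^4$. The density of $Z+\sigma v$ is
$$p_v=\frac{\Phi_+^4+\Phi_-^4}2=\alpha^2+\beta^2,\qquad\text{where }\alpha=\frac{\Phi_+^2+\Phi_-^2}2,\quad\beta=\frac{\Phi_+^2-\Phi_-^2}2 .$$
Taylor's theorem gives $|\alpha-\Phi^2|\le Ct^2$. Where $\alpha>0$,
$$0\le\sqrt{p_v}-\alpha\le\frac{\beta^2}{2\alpha}\le\frac{(\Phi_+-\Phi_-)^2}2\le Ct^2 .$$
Where $\alpha=0$, also $p_v=0$. Thus $|\sqrt{p_v}-\Phi^2|\le Ct^2$ everywhere, and both functions vanish outside $[-1,2]^3$.

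Applying this to both choices of $v$ gives
$$H^2(P,Q)\le Ct^4=Cf^2/g^2.$$
This is at most 1 when $c_1$ is small enough. Lemma 10 yields
$$k_{\rm tree}\ge c\,\frac{g^2}{f^2}\log\frac n\delta. \tag{14}$$
If $f>c_1g$, then $g^2/f^2$ is bounded, and (14) follows from (13).

### 5.2 The moments

Assume $g\ge2f$. We show that
$$k_{\rm all}\ge c\,\frac g{\varepsilon^2}\log\frac n\delta. \tag{15}$$
If $\varepsilon>g/12$, then $g/\varepsilon^2\le144/f$, and (15) follows from (13). So let $\varepsilon\le g/12$.

Choose $p_0,p_1\le1/2$ with
$$p_0(1-p_0)=g/2,\qquad p_1(1-p_1)=g/2+3\varepsilon .$$
Both variances lie in $[f,3g/4]$ and are thus at most $3/16$. So $p_0<p_1\le1/4$. The derivative of $p(1-p)$ is at least $1/2$ on $[0,1/4]$, which gives $p_1-p_0\le6\varepsilon$. The two Bernoulli laws therefore satisfy
$$H^2\le\chi^2=\frac{(p_1-p_0)^2}{p_0(1-p_0)}\le\frac{72\varepsilon^2}g\le1 .$$

Fix any tree. Give each of the $n$ receiver edges one of these two laws. Give all other edges fixed admissible laws and reveal their delays. Estimating every variance within $\varepsilon$ identifies all $n$ laws, so Lemma 10 gives (15).

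## 6. Proofs of Theorem 1 and Corollary 4

**Theorem 1.** The lower bounds follow from (13), (14), (15) and $k_{\rm all}\ge k_{\rm tree}$.

Under (1) we have $|\bar d_e|\le1$. Hence $\mathbb E|\bar d_e|^p\le w_e\le g$ for all $p\ge2$, and $\mathbb E\bar d_e^{\,4}\le w_e^2/f$. So Theorem 2 applies with $K=1/f$, and Theorem 3 applies as well.

Use each theorem with failure probability $\delta/2$. With probability at least $1-\delta$, the first algorithm returns $T$ and the moment estimator for the true tree is accurate. This gives the upper bounds. ∎

**Corollary 4.** We use the moment comparison inequality of Kong and Valiant [8, Proposition 1], a consequence of Jackson's approximation theorem [7]. If two laws $\mu,\nu$ on $[-1,1]$ have vectors of first $J$ moments $m_\mu,m_\nu\in\mathbb R^J$, then
$$W_1(\mu,\nu)\le C_1/J+C_1\,3^J\|m_\mu-m_\nu\|_2$$
for an absolute constant $C_1\ge1$.

Apply Theorems 2 and 3 as above, with
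$$J=\lceil2C_1/\gamma\rceil,\qquad \varepsilon=\frac{\gamma}{4C_13^J\sqrt J}.$$
For each edge, output any mean-zero law on $[-1,1]$ whose moments of orders $2,\dots,J$ are within $\varepsilon$ of the estimates. On the success event such a law exists, since the law of $\bar d_e$ is one. Any such law is within
$$C_1/J+2C_13^J\sqrt J\,\varepsilon\le\gamma$$
of the law of $\bar d_e$. Finally, $(CJ)^{4J}(1+g/\varepsilon^2)\le\gamma^{-C'/\gamma}$ for an absolute constant $C'$. ∎
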